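\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\Var{{\rm Var}}
\def\Tr{{\rm Tr}}
\begin{document}

\title{A short proof of Fisher information bounds in the central limit theorem for nonlinear statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dung's general bound on the Fisher information distance between a function of independent random variables and the normal law. It consists of completing one square in the variational formula for the Fisher information, and it needs no representation of the density or of the score function. The inequality obtained is stronger than the original one and is an equality for sums of Gamma variables. As an application, Dung's rate of convergence for quadratic forms is derived from a single moment estimate.
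\end{abstract}

\section{Introduction}
Let $F$ be a random variable whose density $p_F$ is absolutely continuous, with score function $\rho_F=p_F'/p_F$. Its Fisher information is $I(F)=\E[\rho_F(F)^2]$. When $\E[F]=0$ and $\Var(F)=1$, its distance to $Z\sim N(0,1)$ is measured by
$$I(F\|Z):=\E[(\rho_F(F)+F)^2]=I(F)-1.$$
A bound on this quantity also controls the relative entropy, the total variation distance and the uniform distance between densities. Such bounds are known in several settings.

\noindent$\bullet$ For sums of i.i.d.\ variables, the rate $O(1/n)$ was proved under a Poincar\'e inequality in \cite{ABBN,JB}, and under weaker hypotheses in \cite{BCG,J}.

\noindent$\bullet$ For Wiener chaos and functionals of Markov diffusions, bounds involving negative moments of the gradient appear in \cite{HMP,LNP,NN}.

\noindent$\bullet$ Dung \cite{D} treated general statistics $F=F(X_1,\dots,X_n)$ of independent variables. His construction gives a first order operator $D=\sum_k v_k\partial_k$ with $\E[Dg]=\E[Fg]$. Put $\Theta=DF$, and let $\tau_k$ be the Stein kernel of $X_k$. His main result \cite[Theorem 3.1]{D} is
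\begin{equation}\label{dung}
I(F\|Z)\leq 2\|F\|_{2p}^2\|\Theta^{-1}\|_{2q}^2\|1-\Theta\|_{2r}^2
+2\bigg\|\frac{\sum_k v_k^2/\tau_k}{\Theta^4}\bigg\|_s\Big\|\sum_k\tau_k(\partial_k\Theta)^2\Big\|_t
\end{equation}
for $p,q,r,s,t>1$ with $\frac1p+\frac1q+\frac1r=\frac1s+\frac1t=1$. The method was later carried over to Wiener space in \cite{DH}.

The proofs in \cite{D,DH} first establish a formula for $p_F$. They then differentiate it to write $\rho_F$ as a conditional expectation, and split $\rho_F(F)+F$ into pieces that are estimated separately. In this paper we prove (\ref{dung}), under the same hypotheses, without these steps.

\noindent{\bf The idea of the proof.} We start from Huber's formula $I(F)=\sup_f\E[2f'(F)-f(F)^2]$. For $u=1/\Theta$ and $g=2f(F)u-Fu^2$, the chain rule gives
$$2f'(F)-f(F)^2=u+(Du)^2-\big(f(F)+Du-Fu\big)^2+(Dg-Fg).$$
The last term has mean zero. Discarding the square, we get
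\begin{equation}\label{main}
I(F)\leq \E\left[\frac1\Theta+\frac{(D\Theta)^2}{\Theta^4}\right].
\end{equation}
H\"older's inequality turns (\ref{main}) into (\ref{dung}), with the factors $2$ and $\|F\|_{2p}^2$ removed. The right hand side of (\ref{main}) no longer contains $F$, and this also shortens the application to quadratic forms. There the three moment lemmas of \cite[Section 4.1]{D} are replaced by one estimate for the gradient of $\Theta$.

The operator $D$, and the standard regularization of $1/\Theta$ used below, are taken from \cite{D}. The cancellation behind (\ref{main}) is the one that produces the isometry formula for the Skorohod integral \cite[Section 1.3]{Nu}. The idea of bounding Fisher information through a vector field along which the statistic grows at unit speed goes back at least to Ball, Barthe and Naor \cite{BBN}. Our contribution is the inequality (\ref{main}) and the shorter proofs it allows.

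Section \ref{s2} fixes the notation and proves two elementary lemmas. Section \ref{s3} proves (\ref{main}) and (\ref{dung}), and Section \ref{s4} treats quadratic forms. Section \ref{s5} contains an equality case and the companion bound of \cite{D} for approximate statistics. No result of \cite{D} is used.

\section{Notations and preliminaries}\label{s2}
We work in the setting of \cite{D}.

\noindent$\bullet$ The variables $X_1,\dots,X_n$ are independent, with mean $0$ and variance $1$. The density $p_k$ of $X_k$ is positive and differentiable on an open interval $J_k$ and vanishes elsewhere. As is customary for integration by parts, differentiability includes local absolute continuity.

\noindent$\bullet$ A function on $J=J_1\times\dots\times J_n$ is identified with its value at $X=(X_1,\dots,X_n)$, and integrability refers to the law of $X$. The symbol $\E_k$ denotes integration in $X_k$ alone, and $\|\cdot\|_p$ is the $L^p$ norm. A function is {\it ACL} if it is locally absolutely continuous on almost every line parallel to a coordinate axis.

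\noindent$\bullet$ The Stein kernel of $X_k$ is $\tau_k(x)=p_k(x)^{-1}\int_x^\infty yp_k(y)dy$. It is positive on $J_k$, and $\E[\tau_k(X_k)]=1$. We abbreviate $\tau_k(X_k)$ to $\tau_k$ and set
$$\Gamma(g):=\sum_{k=1}^n\tau_k(\partial_kg)^2.$$

\begin{defn}
A {\it decomposition} of a centered statistic $G$ is a family of continuous integrable functions $m_1,\dots,m_n$ on $J$ with $G=\sum_k m_k$ and $\E_k[m_k]=0$. It is {\it differentiable} if $m_k\in C^1$ and $\partial_im_k\in L^1$ for all $i,k$. To a decomposition we attach
$$v_k(x):=\frac1{p_k(x_k)}\int_{x_k}^\infty m_k(x_1,\dots,y,\dots,x_n)p_k(y)dy,\qquad Dg:=\sum_{k=1}^nv_k\partial_kg,$$
where $y$ is in position $k$. We call $g$ {\it admissible} if it is ACL and each $v_k\partial_kg$ is integrable over compact subsets of $J$.
\end{defn}
In \cite{D} the objects $m_k$, $v_k$ and $Dg$ are written $\mathcal M_kG$, $\mathcal L_k\mathcal M_kG$ and $\Theta_{g,G}$. Since $|p_kv_k|\leq\E_k|m_k|$, every $C^1$ function is admissible. For a differentiable decomposition, Fubini's theorem shows that each $v_k$ is ACL, and hence so is $DF$ for $F\in C^2$.

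\begin{lem}\label{ibp}
If $g$ is admissible and $Dg,\,Gg\in L^1$, then $\E[Dg]=\E[Gg]$.
\end{lem}
\begin{proof}
Replacing $g$ by $R\arctan(g/R)$ and letting $R\to\infty$, we may assume that $g$ is bounded. Let $B=\prod_k[a_k,b_k]\subset J$. Since $\partial_k(p_kv_k)=-m_kp_k$, on almost every line in direction $k$ we have
$$\int_{a_k}^{b_k}(v_k\partial_kg-m_kg)\,p_k\,dx_k=\big[g\,p_kv_k\big]_{a_k}^{b_k}.$$
As $\E_k[m_k]=0$, the right hand side is at most $\|g\|_\infty\E_k[|m_k|;X_k\notin[a_k,b_k]]$ in absolute value. Integrating in the other variables and summing over $k$ gives
$$\big|\E[Dg-Gg;X\in B]\big|\leq\|g\|_\infty\sum_k\E[|m_k|;X\notin B].$$
Now let $B$ increase to $J$.
\end{proof}

The second lemma is one half of Huber's formula \cite[Theorem 4.2]{H}. We include its proof.
\begin{lem}\label{huber}
If $\E[2f'(F)-f(F)^2]\leq K<\infty$ for all $f\in C_c^1(\mathbb R)$, then $F$ has an absolutely continuous density and $I(F)\leq K$.
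\end{lem}
\begin{proof}
Let $\mu$ be the law of $F$. Optimizing over multiples of $f$ gives $(\int f'd\mu)^2\leq K\int f^2d\mu$. By the Riesz theorem, $\int f'd\mu=-\int f\rho\,d\mu$ for some $\rho$ with $\int\rho^2d\mu\leq K$. The distributional derivative of $\mu$ is therefore the finite measure $\rho\mu$. So $\mu$ has a density $p_F$, and $p_F'=\rho p_F$ is integrable.
\end{proof}

\section{General Fisher information bounds}\label{s3}
In this section $D$ is attached to a decomposition of $F$ itself, and $\Theta:=DF$.

\subsection{Completing the square}
\begin{thm}\label{t1}
Let $F\in C^1\cap L^2$ be centered. Suppose that $\Theta$ is ACL and almost surely nonzero, that $\Theta^{-1}\in L^1$, and that $\Theta^{-2}v_k\partial_k\Theta\in L^2$ for every $k$. Then $F$ has an absolutely continuous density and (\ref{main}) holds.
\end{thm}
\begin{proof}
Fix $f\in C_c^1(\mathbb R)$ and $\varepsilon>0$, and put
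$$u=\frac{\Theta}{\Theta^2+\varepsilon},\qquad g=2f(F)u-Fu^2.$$
The functions $u$ and $\Theta u$ are bounded, $|v_k\partial_ku|\leq\Theta^{-2}|v_k\partial_k\Theta|$ and $|Du|\leq\Theta^{-2}|D\Theta|$. Hence $g$ is admissible, and both $Fg$ and
$$Dg=2\Theta uf'(F)+2f(F)Du-\Theta u^2-2FuDu$$
are integrable. Moreover,
$$Dg-Fg=2\Theta uf'(F)-f(F)^2-\Theta u^2-(Du)^2+\big(f(F)+Du-Fu\big)^2.$$
The left hand side has mean zero by Lemma \ref{ibp}, so
$$\E[2\Theta uf'(F)-f(F)^2]\leq\E[\Theta u^2]+\E[\Theta^{-4}(D\Theta)^2].$$
As $\varepsilon\to0$, we have $\Theta u\to1$ boundedly, and $\Theta u^2\to\Theta^{-1}$ with $|\Theta u^2|\leq|\Theta|^{-1}$. Dominated convergence and Lemma \ref{huber} complete the proof.
\end{proof}

\subsection{The main theorem}
Put $W:=\sum_kv_k^2/\tau_k$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(D\Theta)^2\leq\Big(\sum_k|v_k\partial_k\Theta|\Big)^2\leq W\,\Gamma(\Theta).
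\end{equation}
The next theorem has the hypotheses of \cite[Theorem 3.1]{D}. Since $\|F\|_{2p}\geq1$, its conclusion implies (\ref{dung}).

\begin{thm}\label{t2}
Let $F\in C^2$ have mean $0$ and variance $1$, and take a differentiable decomposition of $F$ with $\Theta\neq0$ almost surely. Let $p,q,r,s,t>1$ satisfy $\frac1p+\frac1q+\frac1r=\frac1s+\frac1t=1$. Then
$$I(F\|Z)\leq\|\Theta^{-1}\|_{2q}^2\|1-\Theta\|_{2r}^2+\|W\Theta^{-4}\|_s\|\Gamma(\Theta)\|_t$$
whenever these norms are finite.
\end{thm}
\begin{proof}
By (\ref{cs}) and H\"older's inequality, Theorem \ref{t1} applies and gives
$$I(F\|Z)\leq\E[\Theta^{-1}]-1+\|W\Theta^{-4}\|_s\|\Gamma(\Theta)\|_t.$$
Let $a=\|\Theta^{-1}\|_{2q}$. If $a\leq1$, then $\E[\Theta^{-1}]-1\leq0$ and we are done. Suppose that $a>1$. Lemma \ref{ibp} with $g=F$ gives $\E[\Theta]=1$. Since $\frac1{2q}+\frac1r<1$, we obtain
\[\E[\Theta^{-1}]-1=\E\left[\frac{(1-\Theta)^2}{\Theta}\right]\leq a\|1-\Theta\|_{2r}^2\leq a^2\|1-\Theta\|_{2r}^2.\qedhere\]
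\end{proof}

\section{Application to quadratic forms}\label{s4}
Let $A=(a_{ij})$ be a nonzero symmetric $n\times n$ matrix with zero diagonal. Put
$$F_n=\sum_{i<j}a_{ij}X_iX_j,\qquad\sigma_n^2=\sum_{i<j}a_{ij}^2,\qquad Y=AX,\qquad\Theta_n=\frac12\sum_k\tau_kY_k^2.$$
The following is \cite[Theorem 4.1]{D}. The bound is stated there with $\Tr(A^4)+\sum_k(\sum_ja_{kj}^2)^2$ in place of $\Tr(A^4)$.

\begin{thm}\label{t3}
Suppose that $\E|X_k|^8$, $\E[\tau_k^8]$ and $\E|\tau_k'(X_k)|^8$ are at most $\beta$ for all $k$. Then, with a constant $C_\beta$ depending only on $\beta$,
$$I(\sigma_n^{-1}F_n\|Z)\leq C_\beta\frac{\Tr(A^4)}{\sigma_n^4}\,\|\sigma_n^2\Theta_n^{-1}\|_8^3.$$
\end{thm}

We use two classical inequalities. The first is the weighted Poincar\'e inequality
\begin{equation}\label{poin}
\Var(g)\leq\E[\Gamma(g)]\qquad\text{for ACL functions }g\in L^2,
\end{equation}
see \cite{S} for one variable. The Efron--Stein inequality $\Var(g)\leq\sum_k\E[(g-\E_kg)^2]$ \cite[Theorem 3.1]{BLM} reduces it to that case. There, with $X_1'$ an independent copy of $X_1$, the Cauchy--Schwarz inequality gives
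\begin{align*}
\Var(g)&=\E[(g(X_1)-g(X_1'))^2;X_1'<X_1]\\
&\leq\int g'(x)^2\,\E[X_1-X_1';X_1'<x<X_1]\,dx=\int g'(x)^2\tau_1(x)p_1(x)dx.
\end{align*}
Applying a Poincar\'e inequality to $\Theta$ is the device of second order Poincar\'e inequalities \cite{C}, and it is also used in \cite{DH}.

The second is Rio's inequality \cite[Theorem 2.1]{R}: martingale differences $\Delta_j$ satisfy $\|\sum_j\Delta_j\|_8^2\leq7\sum_j\|\Delta_j\|_8^2$. Under the hypothesis of Theorem \ref{t3} it yields
\begin{equation}\label{mom}
\Big\|\sum_jc_jX_j\Big\|_8^2\leq C_\beta\sum_jc_j^2,\qquad
\Big\|\sum_{i\neq j}c_{ij}(\tau_i-1)X_j\Big\|_8^2\leq C_\beta\sum_{i\neq j}c_{ij}^2
\end{equation}
for all real coefficients. For the second bound, treat $i<j$ and $i>j$ separately, and apply Rio's inequality first in the larger index and then in the smaller one.

\begin{proof}[Proof of Theorem \ref{t3}]
By scaling, assume that $\sigma_n=1$. Write $\Theta=\Theta_n$ and $N=\|\Theta^{-1}\|_8$, and assume that $N<\infty$. Since $Y_k$ does not involve $X_k$, the functions $m_k=\frac12X_kY_k$ form a decomposition of $F_n$, with
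$$v_k=\tfrac12\tau_kY_k,\qquad DF_n=\Theta,\qquad W=\tfrac12\Theta,\qquad\E[\Theta]=1.$$
In particular $N\geq1$, by Jensen's inequality.

\noindent{\it Step 1: the gradient of $\Theta$.} We have
$$\partial_k\Theta=\tfrac12\tau_k'(X_k)Y_k^2+(A^2X)_k+\sum_{i\neq j}a_{ki}a_{ij}(\tau_i-1)X_j.$$
Let $d_k=(A^2)_{kk}$. Multiply by $\tau_k^{1/2}$ and take $L^4$ norms, using independence for the first term and H\"older's inequality for the other two. Then (\ref{mom}) gives
$$\|\tau_k^{1/2}\partial_k\Theta\|_4^2\leq C_\beta\Big(d_k^2+(A^4)_{kk}+\sum_ia_{ki}^2d_i\Big).$$
Since $\sum_{k,i}a_{ki}^2d_i=\sum_id_i^2\leq\Tr(A^4)$, summing over $k$ yields
\begin{equation}\label{grad}
\|\Gamma(\Theta)\|_2\leq3C_\beta\Tr(A^4).
\end{equation}

\noindent{\it Step 2: the two terms of (\ref{main}).} By (\ref{cs}),
$$\E[\Theta^{-4}(D\Theta)^2]\leq\E[\Theta^{-4}W\Gamma(\Theta)]=\tfrac12\E[\Theta^{-3}\Gamma(\Theta)]\leq\tfrac12N^3\|\Gamma(\Theta)\|_2,$$
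and the same estimate shows that Theorem \ref{t1} applies. Next, $\Theta$ vanishes only on $\ker A$. This subspace has codimension at least $2$, because $A$ is symmetric, nonzero and traceless. Almost every line parallel to an axis misses it, so $\Theta^{-1}$ is ACL. Applying (\ref{poin}) to $\Theta$ and to $\Theta^{-1}$, we get
$$\E[\Theta^{-1}]-1=-{\rm Cov}(\Theta,\Theta^{-1})\leq\sqrt{\E[\Gamma(\Theta)]\,\E[\Theta^{-4}\Gamma(\Theta)]}\leq N^2\|\Gamma(\Theta)\|_2.$$
Hence $I(F_n\|Z)\leq\frac32N^3\|\Gamma(\Theta)\|_2$, and (\ref{grad}) finishes the proof.
\end{proof}

\section{Further remarks}\label{s5}
\subsection{A case of equality}
Let $X_k=(\xi_k-\alpha)/\sqrt\alpha$, where the $\xi_k$ are independent Gamma variables with shape $\alpha$ and scale $1$, and assume that $\nu:=n\alpha>2$. Take $F=n^{-1/2}\sum_kX_k$ and $m_k=n^{-1/2}X_k$. Then $\tau_k=\xi_k/\alpha$, so $\nu\Theta=\sum_k\xi_k$ is Gamma with shape $\nu$, and $D\Theta=\Theta/\sqrt\nu$. The right hand side of (\ref{main}) equals
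$$\frac{\nu}{\nu-1}+\frac{\nu}{(\nu-1)(\nu-2)}=\frac{\nu}{\nu-2},$$
which is exactly $I(F)$. Thus (\ref{main}) is attained for every such $n$.

\subsection{Approximate statistics}
The second general bound of \cite{D}, its Theorem 3.2, also follows from Lemmas \ref{ibp} and \ref{huber}. We record the argument for completeness. Apart from the use of Lemma \ref{huber}, it is Dung's.

Let $F\in C^2$ have mean $0$ and variance $1$. Let $G=\sum_kg_k(X_k)$, where each $g_k$ is continuous and $g_k(X_k)$ is integrable and centered. Attach $D$ to the decomposition $m_k=g_k(X_k)$ of $G$, and suppose that $\nabla:=DF$ is almost surely nonzero. With exponents as in Theorem \ref{t2} and all norms finite, the bound reads
\begin{equation}\label{approx}
I(F\|Z)\leq3\|F-G\|_2^2+3\|G\|_{2p}^2\|\nabla^{-1}\|_{2q}^2\|1-\nabla\|_{2r}^2+3\|\nabla^{-1}\|_{4s}^4\|D\nabla\|_{2t}^2.
\end{equation}
Here $v_k$ is a locally absolutely continuous function of $x_k$ alone, so $\nabla$ is admissible. Apply Lemma \ref{ibp} to $g=f(F)\nabla/(\nabla^2+\varepsilon)$, with $f\in C_c^1(\mathbb R)$, and let $\varepsilon\to0$. This gives
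$$\E[f'(F)]=\E[f(F)H],\qquad H:=G\nabla^{-1}+\nabla^{-2}D\nabla\in L^2.$$
Lemma \ref{huber} applies with $K=\E[H^2]$, and then $\E[f(F)(\rho_F(F)+F)]=\E[f(F)(F-H)]$. Since $C_c^1(\mathbb R)$ is dense in $L^2(p_F\,dx)$, we get $I(F\|Z)\leq\|H-F\|_2^2$. Finally,
$$H-F=(G-F)+G(1-\nabla)\nabla^{-1}+\nabla^{-2}D\nabla,$$
and H\"older's inequality gives (\ref{approx}).

\end{document}
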